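\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\MD}{\operatorname{MD}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dm}{d_{\max}}

\begin{document}

\begin{center}
{\Large\textbf{On the metric dimension of random graphs with given degrees}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how the metric dimension of the configuration model with minimum degree at least two grows with the number $n$ of vertices. Let $\tau$ be the power-law exponent of the degrees, and let $\gamma$ be the Schr\"oder constant of the associated Galton-Watson process. For $\tau>3$, light tails included, the dimension is $n^{1/(1+\theta)+o(1)}$ with $\theta=\min\{2\gamma,(\tau-1)\gamma/(1+\gamma),\tau-2\}$. For $2<\tau<3$ it is $n^{1-o(1)}$. For bounded irregular degrees that are at least three, we find the dimension up to constant factors: it is an explicit power of $\log n$, with exponent larger than one. We also obtain the exponent for the $2$-core of a sparse Erd\H{o}s-R\'enyi graph.
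\end{abstract}

\noindent\textit{Key words and phrases.} Metric dimension, resolving set, configuration model, Galton-Watson process, Schr\"oder constant, harmonic moment, power law.

\smallskip
\noindent\textit{AMS 2020 subject classifications.} 05C80, 05C12, 60J80

\section{Introduction and Main Results}

\subsection{Motivation}

A vertex $w$ of a graph $G$ \emph{separates} two vertices $u,v$ if $\dist(w,u)\ne\dist(w,v)$, the value $\infty$ being allowed. A set of vertices is \emph{resolving} if every pair of distinct vertices is separated by one of its elements. The \emph{metric dimension} $\MD(G)$, introduced by Slater \cite{Sl} and by Harary and Melter \cite{HM}, is the least size of a resolving set. It is the number of sensors needed to locate any vertex from its distances to them.

For the binomial random graph $G(n,p)$, Bollob\'as, Mitsche and Pra{\l}at \cite{BMP} estimated the metric dimension when $np\gg\log^5n$. D\'iaz, Hartle and Moore \cite{DHM} recently obtained bounds down to $np=c\log n$ with $c>1$. For random forests and for several families of random trees the dimension is linear, because of the leaves; see \cite{MR,KO}. Less is known about sparse graphs without leaves. Mathieu and Zhou \cite{MZ} proved that a random regular graph of fixed degree at least three satisfies
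$$\MD=O\big(\log n\,(\log\log n)^{2+\epsilon}\big)\qquad\text{for every }\epsilon>0,$$
and they left scale-free graphs for future work. For the configuration model with irregular degrees and no leaves, we are aware only of the numerical experiments in \cite{MJ}.

In this paper we find the growth exponent of the metric dimension of the configuration model for all power-law exponents $\tau>2$ other than $3$, and for light tails. The regular case turns out to be misleading. A power-law tail, or a positive density of vertices of degree two, makes the dimension polynomial in $n$. Even for bounded degrees that are at least three, it can be an arbitrarily large power of $\log n$.

The reason is the following. Two neighbours $u,v$ of a vertex $a$ are separated only by vertices whose shortest route to $u$ or to $v$ avoids $a$. The proportion of such vertices is roughly a ratio of two Galton-Watson populations, one growing from $u,v$ and the other from $a$. This ratio is small if the first population grows slowly or if the second makes a big jump. A similar competition governs large deviations of sums indexed by a Galton-Watson process. From the work of Ney and Vidyashankar \cite{NV}, Fleischmann and Wachtel \cite{FW} and He \cite{He} on that problem we take the technique of combining harmonic moments with a Fuk-Nagaev truncation \cite{Na}. Slowly growing neighbourhoods are also known to determine the diameter \cite{FR,RW}. Two further difficulties arise here. Separation depends on distances far beyond the range in which the graph looks like a tree, and a resolving set may be chosen with full knowledge of the graph.

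Section \ref{sec:ass} contains the assumptions and Section \ref{sec:main} the results. Section \ref{sec:pre} collects growth estimates for neighbourhoods, and Section \ref{sec:proofs} gives the proofs. The letters $C,c$ stand for positive constants that do not depend on $n$ and may vary between occurrences. An event holds \emph{w.h.p.} if its probability tends to one. It holds \emph{with very high probability} (\emph{w.v.h.p.}) if the constants in it can be chosen to make its failure probability smaller than any prescribed negative power of $n$. We take union bounds over polynomially many such events without comment.

\subsection{Basic Assumptions}\label{sec:ass}

For each $n$ let $d_1,\dots,d_n$ be degrees with even sum $N$ and maximum $\dm$. Give $d_v$ half-edges to vertex $v$ and pair all half-edges uniformly at random. The resulting multigraph $G_n$ is the configuration model. The \emph{volume} $\Vol(\cdot)$ of a set of vertices is the sum of their degrees.

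\medskip
\noindent\textbf{Assumption A:}
\begin{itemize}
\item $d_v\ge2$ for all $v$;
\item $n^{-1}\#\{v:d_v=k\}\to p_k$ for every $k$, where $(p_k)$ is a probability distribution with $p_2<1$.
\end{itemize}

\noindent\textbf{Assumption B:} There is $\tau\in(2,\infty]$ such that
\begin{itemize}
\item $\sup_n n^{-1}\sum_vd_v^{\,r}<\infty$ for every $r<\tau-1$;
\item if $\tau<\infty$, then $\#\{v:d_v\ge n^\xi\}=n^{1-(\tau-1)\xi+o(1)}$ for every $\xi\in(0,\frac1{\tau-1})$.
\end{itemize}

Both assumptions are made throughout the paper. Assumption B holds almost surely for i.i.d.\ degrees whose tail is regularly varying with index $-(\tau-1)$. It holds with $\tau=\infty$ if all their moments are finite. We exclude degree one because two leaves with a common neighbour are separated only by themselves.

Neighbourhoods in $G_n$ are approximated by the Galton-Watson process with offspring law $(q_k)_{k\ge1}$ and mean $\nu>1$, where
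$$q_k=\frac{(k+1)p_{k+1}}{\sum_jjp_j},\qquad \nu=\sum_kkq_k .$$
Put $\nu_n=N^{-1}\sum_vd_v(d_v-1)$. If $\tau>3$, then $\nu_n\to\nu<\infty$ and $\dm=o(\sqrt n)$. In that case the \emph{Schr\"oder constant} $\gamma\in(0,\infty]$ is defined by
$$q_1=\nu^{-\gamma}.$$
Thus $\gamma=\infty$ exactly when $p_2=0$.

\begin{remark}\label{rem:simple}
If $\sum_vd_v^2=O(N)$, the probability that $G_n$ is simple is bounded away from zero \cite{Ja}. Hence our results for $\tau>3$ also hold for the uniform simple graph with the given degrees. For every $\tau$, erasing loops and merging multiple edges leaves $\MD(G_n)$ unchanged.
\end{remark}

\subsection{Main Results}\label{sec:main}

We begin with degrees of finite variance. Define
$$\theta=\min\Big\{2\gamma,\ \frac{(\tau-1)\gamma}{1+\gamma},\ \tau-2\Big\}\in(0,\infty],$$
where $\gamma/(1+\gamma)=1$ if $\gamma=\infty$.

\begin{theorem}\label{th:fin}
If $3<\tau\le\infty$, then
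$$\frac{\log\MD(G_n)}{\log n}\longrightarrow\frac1{1+\theta}\qquad\text{in probability.}$$
\end{theorem}

\begin{remark}
There are three phases:
$$\frac1{1+\theta}=\begin{cases}1/(1+2\gamma),&\tau\ge3+2\gamma;\\ (1+\gamma)/(1+\tau\gamma),&2+\gamma\le\tau\le3+2\gamma;\\ 1/(\tau-1),&\tau\le2+\gamma.\end{cases}$$
In the first phase the obstruction consists of two long paths of vertices of degree two that leave an ordinary vertex. In the second, the paths leave a vertex of polynomial degree. In the third, the neighbours of a single vertex of nearly maximal degree suffice.
\end{remark}

\begin{corollary}
Let $\lambda>1$, and let $\lambda_*<1$ solve $\lambda_*e^{-\lambda_*}=\lambda e^{-\lambda}$. The $2$-core $K_n$ of $G(n,\lambda/n)$ satisfies
$$\frac{\log\MD(K_n)}{\log n}\longrightarrow\frac{\log\lambda}{\log\lambda-2\log\lambda_*}\qquad\text{in probability.}$$
\end{corollary}

\begin{proof}
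Given its degrees, $K_n$ is a uniform simple graph. W.h.p.\ it has $\Theta(n)$ vertices, and its degree frequencies converge in probability to the Poisson$(\lambda-\lambda_*)$ law conditioned to be at least $2$; see \cite{CW}. Its degree moments are at most a constant times those of $G(n,\lambda/n)$. Hence $\tau=\infty$, $\nu=\lambda$ and $q_1=\lambda_*$. Apply Theorem \ref{th:fin} and Remark \ref{rem:simple} along subsequences on which these convergences are almost sure.
\end{proof}

When the variance is infinite, the dimension is nearly linear, whatever the minimum degree.

\begin{theorem}\label{th:inf}
If $2<\tau<3$, then $\log\MD(G_n)/\log n\to1$ in probability.
\end{theorem}

If $\gamma=\tau=\infty$, Theorem \ref{th:fin} says only that $\MD(G_n)=n^{o(1)}$. For bounded degrees we find the exact order.

\begin{theorem}\label{th:bdd}
Let $3\le\delta<\Delta$ be fixed integers. Assume that $\delta\le d_v\le\Delta$ for all $v$ and that $p_\delta p_\Delta>0$. Put
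$$\kappa_n=1+\frac{\log\nu_n}{\log(\delta-1)}-\frac{\log\nu_n}{\log(\Delta-1)}.$$
Then there are constants $c,C>0$ such that w.h.p.
$$c(\log n)^{\kappa_n}\le\MD(G_n)\le C(\log n)^{\kappa_n}.$$
\end{theorem}

\begin{remark}
If half of the vertices have degree $3$ and half have degree $\Delta$, the exponent is about $2.97$ for $\Delta=10$, and it tends to infinity with $\Delta$. So the bound of \cite{MZ} does not extend to irregular bounded degrees. We do not treat $\tau=3$, and we do not identify the factors $n^{o(1)}$ in Theorems \ref{th:fin} and \ref{th:inf}.
\end{remark}

\section{Preliminaries}\label{sec:pre}

\subsection{Explorations}

An \emph{exploration} reveals the pairing one \emph{step} at a time. In each step we choose a free (that is, unpaired) half-edge by a rule depending on the past. This half-edge is the \emph{initiator}. We pair it with a uniformly chosen other free half-edge, the \emph{target}. At all times the rest of the pairing is uniform.

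Some vertices are declared to be \emph{sources}. A vertex is \emph{touched} if it is a source or carries a paired half-edge, and \emph{fresh} otherwise. Initiators always belong to touched vertices. A step whose target belongs to a fresh vertex $z$ \emph{finds} $z$ and has \emph{offspring} $d_z-1$. Any other step is a \emph{collision} and has offspring $0$.

In the \emph{breadth-first} exploration from a set $L_0$, let $L_r$ be the set of vertices at distance $r$ from $L_0$. \emph{Generation} $r$ consists of the steps that pair the half-edges of $L_r$ which are still free. Such an exploration may follow a preliminary one, whose edges are then already known.

Let $\zeta_i\in[0,y]$ be determined by the first $i$ steps, and let $\mu_k$ be the sum of the conditional means of $\zeta_1,\dots,\zeta_k$. By Freedman's inequality \cite{Fr}, the probability that $|\sum_{i\le k}\zeta_i-\mu_k|\ge a$ and $\mu_k\le b$ for some $k$ is at most $2\exp(-a^2/(2y(a+b)))$. Taking dyadic values of $b$, we get that w.v.h.p.
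\begin{equation}\label{conc}
\Big|\sum_{i\le k}\zeta_i-\mu_k\Big|\le C\big(\sqrt{y\mu_k\log n}+y\log n\big)\qquad\text{for all }k.
\end{equation}

After $U\le N/4$ steps, the next step has mean offspring at most $\nu_n(1+C(U+1)/N)$. Hence, if $\tau>3$, then w.v.h.p.
\begin{equation}\label{vol}
\Vol(\text{vertices found in the first $U$ steps})\le C(U+\dm\log n),\qquad U\le N/4.
\end{equation}

\subsection{Growth of neighbourhoods}

In the rest of Section \ref{sec:pre} we assume $\tau>3$. The first lemma bounds growth from below.

\begin{lemma}\label{lem:grow}
Consider an exploration whose steps, after a preliminary stage, are grouped into generations $0,1,2,\dots$. Some of these steps are marked before their targets are drawn. Assume the following rule.
\begin{itemize}
\item[(M)] If a marked step of generation $r$ finds $z$, and $z$ receives no other target before the end of generation $r+1$, then the other half-edges of $z$ initiate marked steps in generation $r+1$.
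\end{itemize}
Let $S_r$ be the number of marked steps in generations $0,\dots,r$. Let $U_r$ be the number of sources plus the number of all steps up to the end of generation $r$, preliminary ones included.
\begin{enumerate}
\item[(i)] For each $\nu'<\nu$, w.v.h.p.\ $S_{r+1}\ge\nu'S_r$ for all $r$ with $S_r\ge C\log n$ and $U_{r+1}\le cN$.
\item[(ii)] If the degrees are bounded, then w.v.h.p., for all $r<r'$ with $S_r\ge C\log n$ and $U_{r'}\le cN$,
$$S_{r'}\ge c\,\nu_n^{\,r'-r}S_r\exp\Big(-C\sum_{r<i\le r'}U_i/N\Big).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $K$ and $r$, and put $\nu_{n,K}=N^{-1}\sum_{v:\,d_v\le K}d_v(d_v-1)$. For a marked step of generation at most $r$, let $\zeta$ be its offspring if this is less than $K$, and $0$ otherwise. At most $U_r$ vertices are touched, so $\zeta$ has conditional mean at least $\nu_{n,K}-K^2U_r/N$.

Let $Y$ count the steps up to the end of generation $r+1$ whose target belongs to a vertex of degree at most $K$ that was found earlier by a marked step of generation at most $r$. While $U_{r+1}\le N/4$, each step contributes to $Y$ with conditional probability at most $3KS_r/N$.

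By (M), $S_{r+1}\ge\sum\zeta-KY$. So (\ref{conc}) shows that w.v.h.p., if $S_r\ge\log n$ and $U_{r+1}\le N/4$,
\begin{equation}\label{rec}
S_{r+1}\ge S_r\Big(\nu_{n,K}-C\frac{U_{r+1}}N-C\sqrt{\frac{\log n}{S_r}}\Big).
\end{equation}
Since $\lim_K\lim_n\nu_{n,K}=\nu$, this proves (i). For (ii), take $K$ to be a bound on the degrees and iterate (\ref{rec}). The square roots have a bounded sum, because $S_i$ grows geometrically by (i).
\end{proof}

For upper bounds we use a Fuk-Nagaev truncation. Fix $\eta>0$ and put $\nu_+=\nu+\eta$. With $B(a,r)$ the ball of radius $r$ around $a$, define
$$\Lambda(a)=\max_{r\ge0}\ \nu_+^{-r}\Vol B(a,r).$$
Note that $\Lambda(a)\ge d_a$.

\begin{lemma}\label{lem:jump}
Let $1<\beta<\tau-2$.
\begin{enumerate}
\item[(i)] W.v.h.p.\ $\Lambda(a)\le C\dm\log n$ for all $a$.
\item[(ii)] Condition on an exploration after which the touched vertices, together with $a$, have volume $z$. For $0<x\le n$, the conditional probability that $\Lambda(a)>x$ is at most $C(z\log n/x)^\beta$.
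\end{enumerate}
\end{lemma}

\begin{proof}
In (ii) we may assume $z\le n/\log n$. Explore breadth-first from the set $L_0$ consisting of $a$ and the touched vertices. Let $Z_r$ be the number of free half-edges of $L_r$ at the start of generation $r$. Then $Z_0\le z$ and $\Vol(L_{r+1})\le Z_r+Z_{r+1}$, and $Z_{r+1}$ is at most the total offspring of generation $r$.

Stop after $cN$ steps, with $c$ so small that every step has mean offspring at most $\nu+\eta/3$. The expected number of steps in generation $r$ is then at most $z\nu_+^r$. Since $\sum_vd_v^{1+\beta}\le Cn$, a step has offspring larger than $y$ with conditional probability at most $Cy^{-\beta}$.

Let $y\ge z$. Call a step of generation $r$ a big jump if its offspring exceeds $y\nu_+^r$. The probability of a big jump is at most
$$C\sum_rz\nu_+^r(y\nu_+^r)^{-\beta}\le C(z/y)^\beta .$$
Outside this event, (\ref{conc}) gives w.v.h.p.
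$$Z_{r+1}\le(\nu+\eta/2)Z_r+Cy\nu_+^r\log n$$
for every completed generation $r$. Therefore $Z_r\le Cy\nu_+^r\log n$ and $\Vol B(a,r)\le Cy\nu_+^r\log n$ for every generation $r$ that is started. If we stop during generation $r$, then $Z_0+\dots+Z_r\ge cN$, so the volume bound extends to all larger radii after increasing $C$. Thus $\Lambda(a)\le Cy\log n$.

For (ii) take $y=x/(C\log n)$. The claim is trivial if this is less than $z$, and the failure probability of (\ref{conc}) can be made smaller than $n^{-\beta}$. For (i) take $L_0=\{a\}$ and $y=\dm$, so that big jumps are impossible.
\end{proof}

\subsection{Harmonic moments}

To \emph{grow} a set of $Z_0\ge1$ free half-edges means to pair them, then to pair the $Z_1$ other half-edges of the vertices so found, and so on. Other steps may be interleaved. The growth is \emph{clean} for $t$ generations if every half-edge counted in $Z_0,\dots,Z_{t-1}$ initiates a step that finds a fresh vertex. The convexity argument below goes back to Heyde and Brown \cite{HB}.

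\begin{lemma}\label{lem:harm}
Let $0<g<\gamma$. There is $b=b(g)$ such that, in any exploration limited to $o(N)$ steps and conditionally on the past,
$$P(\text{the growth is clean for $t$ generations and }Z_t<s)\le s^b\nu^{-gt}$$
for all large $n$ and all $s,t$.
\end{lemma}

\begin{proof}
Choose $b$ with $q_1+2^{-b}<\nu^{-g}$. Let $\omega_i$ be the offspring of the $i$th half-edge of a given generation, and set $\omega_i=\infty$ once cleanness has failed. All degrees are at least two, so the conditional mean of $\omega_i^{-b}$ is at most $q_1+o(1)+2^{-b}\le\nu^{-g}$. By convexity,
$$\Big(\sum_{i\le k}\omega_i\Big)^{-b}\le k^{-b}\cdot\frac1k\sum_{i\le k}\omega_i^{-b}.$$
By induction, $E[Z_t^{-b};\text{ clean}]\le\nu^{-gt}$. Now apply Markov's inequality.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Upper bound in Theorem \ref{th:fin}}\label{sec:up}

Let $D(u,v)$ be the set of vertices separating $u$ and $v$. We use a degree-biased form of the random choice of sensors in \cite{BMP}.

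\begin{lemma}\label{lem:rand}
For every $\alpha\in(0,1]$, some set of at most $\lceil3\alpha^{-1}\log n\rceil$ vertices separates all pairs with $\Vol D(u,v)\ge\alpha N$.
\end{lemma}

\begin{proof}
Sample the vertices independently, with probabilities proportional to the degrees. Each such pair is missed with probability at most $n^{-3}$.
\end{proof}

As in \cite{Bo,MZ}, we explore breadth-first from $L_0=\{u,v\}$. Call a vertex \emph{private} if it belongs to $D(u,v)$, and \emph{tied} otherwise. A vertex of $L_{r+1}$ is private if and only if all its neighbours in $L_r$ are private and nearer to the same one of $u,v$. So the private vertices of $L_r$ are known at the start of generation $r$. Let $P_r$ be the number of their free half-edges at that time, and let $V_r=\Vol(L_0\cup\dots\cup L_r)$. These quantities do not depend on the order of the steps within a generation.

Call one of the $P_r$ half-edges \emph{spoilt} unless it finds a fresh vertex which receives no other target in generation $r$. Only a collision can spoil a half-edge, and it spoils at most two. An unspoilt half-edge leads to a private vertex whose other half-edges are all counted in $P_{r+1}$.

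Suppose that in each generation the half-edges of private vertices are paired first, and mark the steps that they initiate. Then (M) holds, and
\begin{equation}\label{SD}
P_r/2\le S_r\le\Vol D(u,v),\qquad U_r\le2+V_r .
\end{equation}

Fix $0<g<\gamma$ and $1<\beta<\tau-2$, and let $b$ be as in Lemma \ref{lem:harm}. For small $\eta>0$ put
$$\theta'=\min\Big\{2g,\frac{(1+\beta)g}{1+g},\beta\Big\},\quad s=n^\eta,\quad H=n^{\frac1{1+\theta'}+\eta},\quad T=\Big\lceil\frac{(b+3)\log n}{g\log\nu}\Big\rceil .$$
The constants implied in $O(\eta)$ do not depend on $\eta$. Since $\dm\le Cn^{1/(1+\beta)}$ and $\theta'\le\beta$, Lemma \ref{lem:jump}(i) shows that w.v.h.p.
\begin{equation}\label{Lmax}
\Lambda(a)\le H\qquad\text{for all }a.
\end{equation}

A \emph{junction} is a tied vertex of some $L_j$ that has no tied neighbour in $L_{j-1}$. Let $\sigma$ be the least $r$ such that either $r=2T+1$, or some junction $a\in L_j$ with $j\le r$ satisfies
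$$\Lambda(a)\nu_+^{\,r-j}>H .$$
Let $\rho$ be the minimum of $\sigma$ and the first $r$ with $P_r\ge s$. We call the pair $u,v$ \emph{thin} if $\rho=\sigma$.

On the event (\ref{Lmax}), for large $n$,
\begin{equation}\label{Vbound}
V_{\rho+r}\le n^{2\eta}H\nu_+^r\qquad\text{for all }r\ge0 .
\end{equation}
Indeed, every vertex counted in $V_{\rho+r}$ is within distance $r$ of a private vertex of $L_0\cup\dots\cup L_\rho$, or within distance $\rho+r-j$ of a junction in $L_j$ with $j\le\rho$. There are at most $2+\sum_{i<\rho}P_i\le CsT$ such private vertices and junctions. Each of these balls has volume at most $H\nu_+^{r+1}$, by (\ref{Lmax}) and the minimality of $\sigma$.

\begin{lemma}\label{lem:thick}
W.h.p.\ every pair that is not thin has $\Vol D(u,v)\ge Nn^{-O(\eta)}/H$.
\end{lemma}

\begin{proof}
For such a pair $S_\rho\ge s/2$, by (\ref{SD}). Let $r$ be the largest integer with $2+n^{2\eta}H\nu_+^r\le cN$, where $c$ comes from Lemma \ref{lem:grow}(i) with $\nu'=\nu-\eta$. For small $\eta$ we have $0\le r\le\log N/\log\nu$. By (\ref{SD}), (\ref{Vbound}) and that lemma,
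$$\Vol D(u,v)\ge S_{\rho+r}\ge(\nu-\eta)^r\ge\nu_+^rn^{-O(\eta)}\ge Nn^{-O(\eta)}/H.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:thin}
W.h.p.\ some set of at most $n^{O(\eta)}H$ vertices contains a vertex of every thin pair.
\end{lemma}

\begin{proof}
We work on the event (\ref{Lmax}). This time, pair the half-edges of tied vertices first in each generation. Call a collision in generation $r$ \emph{irregular} if its initiator or its target belongs to a private vertex of $L_r$. Only irregular steps spoil half-edges.

Stop the exploration as soon as the touched volume exceeds $n^{2\eta}H=o(N)$. Also stop it before any generation $r$ with $P_r\ge s$ or $r=2T+1$. By (\ref{Vbound}), a thin pair completes generations $0,\dots,\sigma-1$ before it is stopped. We divide the thin pairs into three classes according to these generations.

\smallskip
\emph{Part 1: at least two irregular steps.} Before the first irregular step there are no tied vertices. At most $CsT$ steps are made in that period, and the expected touched volume is at most $CsT$. So a first irregular step occurs with probability at most $C(sT)^2/N$.

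Afterwards, at most $CsT$ steps are initiated at private vertices, each irregular with conditional probability at most $2n^{2\eta}H/N$. At most $n^{2\eta}H$ steps are initiated at tied vertices, each irregular with conditional probability at most $2s/N$. Summing over the $n^2$ pairs, the expected size of this class is at most $n^{O(\eta)}H$.

\smallskip
\emph{Part 2: at most one irregular step, and $\sigma=2T+1$.} Since $P_0\ge4$ and at most two half-edges are spoilt, $P_r\ge2$ for all $r\le\sigma$. One of the two blocks of generations $[0,T)$ and $[T,2T)$ contains no irregular step. In that block the private half-edges grow cleanly, and fewer than $s$ are present at its end. By Lemma \ref{lem:harm} this has probability at most $2s^b\nu^{-gT}\le2n^{-3}$. So w.h.p.\ this class is empty.

\smallskip
\emph{Part 3: at most one irregular step, and $\sigma\le2T$.} Let $a\in L_j$ be a junction that determines $\sigma$. Put $t=\sigma-j$ and $x=H\nu_+^{-t}$. Then $t\ge1$ by (\ref{Lmax}), and the minimality of $\sigma$ gives
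\begin{equation}\label{xa}
x<\Lambda(a)\le\nu_+x,\qquad\text{hence}\qquad d_a\le\nu_+x,\quad 1/\nu_+\le x\le H.
\end{equation}
The creation of $a$ requires an irregular step, so there is no other. Thus $a$ is joined to $L_{j-1}$ by one edge on the side of $u$ and one on the side of $v$. Apart from these two edges, the private vertices up to $L_{\sigma-1}$ form two disjoint trees.

Now fix $u,v,a,j,t$ and use a new exploration, in which $a$ is a source whose half-edges are not grown. Grow the half-edges of $u$ for $j+t-1$ generations. Let $F(u)$ be the event that
\begin{itemize}
\item exactly one step has its target at $a$, and it belongs to generation $j-1$;
\item no other step is a collision;
\item $Z_0,\dots,Z_{j+t-1}<s$.
\end{itemize}
Let $F(u,v)$ be the event that this happens for $u$ and then for $v$ in the same exploration. A pair in our class satisfies both $F(u)$ and $F(u,v)$.

Generation $j-1$ hits $a$ with conditional probability at most $2sd_a/N$. After that $Z_j\ge1$, because $d_u\ge2$. By Lemma \ref{lem:harm}, the remaining $t-1$ generations behave as required with conditional probability at most
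$$s^b\nu^{-g(t-1)}\le n^{O(\eta)}(x/H)^g .$$
The same bounds apply to $v$. At the end the touched volume is at most $CsTd_a$. So Lemma \ref{lem:jump}(ii) bounds the conditional probability of $\Lambda(a)>x$ by $n^{O(\eta)}(d_a/x)^\beta$.

For given $j,t$, the expected number of vertices $u$ that occur in such pairs is therefore at most
\begin{equation}\label{one}
n^{1+O(\eta)}\sum_a\frac{d_a}N\Big(\frac xH\Big)^g\Big(\frac{d_a}x\Big)^\beta\le n^{1+O(\eta)}x^{-\beta}\Big(\frac xH\Big)^g .
\end{equation}
By (\ref{xa}), the expected number of such pairs is at most
\begin{equation}\label{two}
n^{2+O(\eta)}\sum_{a:\,d_a\le\nu_+x}\frac{d_a^2}{N^2}\Big(\frac xH\Big)^{2g}\Big(\frac{d_a}x\Big)^\beta\le n^{1+O(\eta)}x^{1-\beta}\Big(\frac xH\Big)^{2g}.
\end{equation}
In both estimates we used $\sum_ad_a^{1+\beta}\le Cn$.

Let $x_0=H^{g/(1+g)}$. If $x\le x_0$, select one vertex from each pair and use (\ref{two}). If $x>x_0$, select all the vertices $u$ and use (\ref{one}). Both bounds are powers of $x$, so it suffices to evaluate them at $x=1/\nu_+$, $x_0$ and $H$. Up to the factor $n^{1+O(\eta)}$, the values are
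$$H^{-2g},\qquad H^{-(1+\beta)g/(1+g)},\qquad H^{-\beta}.$$
There are $O(\log^2n)$ choices of $j,t$. Hence the expected number of selected vertices is at most $n^{1+O(\eta)}H^{-\theta'}\le n^{O(\eta)}H$.

Add one vertex from each pair of Part 1 and apply Markov's inequality.
\end{proof}

\noindent\textbf{Proof of the upper bound in Theorem \ref{th:fin}:} Every vertex separates itself from all others. So Lemmas \ref{lem:rand}, \ref{lem:thick} and \ref{lem:thin} give $\MD(G_n)\le n^{O(\eta)}H$ w.h.p. Let $\eta\downarrow0$, and then $g\uparrow\gamma$ and $\beta\uparrow\tau-2$. \qed

\subsection{Lower bound in Theorem \ref{th:fin}}\label{sec:low}

An \emph{arm} of degree $k$ and length $t$ at a vertex $a$ is a complete $(k-1)$-ary tree with $t$ levels, all of whose vertices have degree $k$ in $G_n$, and whose root is joined to $a$. The $(k-1)^t$ remaining half-edges of the last level are its \emph{exits}. For $k=2$ an arm is a path. A \emph{fork} with \emph{centre} $a$ consists of two disjoint arms at $a$ of the same degree and length. We say that $w$ separates the fork if it separates the two roots.

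If $w$ separates a fork and $u$ is the nearer root, then $\dist(w,u)<\dist(w,a)+1$. Thus
\begin{equation}\label{avoid}
\dist(w,u)\le\dist(w,a),\qquad\text{and no geodesic from $w$ to $u$ contains $a$.}
\end{equation}

The next lemma holds for every $\tau>2$.

\begin{lemma}\label{lem:load}
Suppose that a preliminary exploration with $o(N)$ sources and steps has produced $M$ forks of length $t$ with pairwise disjoint arms. Assume that each arm has a bounded number of exits, all of them free. Assume also that at least $x\ge\log^3n$ free half-edges belong to vertices within distance $h$ of each centre, distances being measured along the known edges.

In the subsequent breadth-first exploration from $w$, let $S_r$ be the number of steps in generations $0,\dots,r$, with $S_r=0$ for $r<0$. Put
$$m=\lceil N\log^2n/x\rceil,\qquad r_w=\min\{r:S_r\ge m\}\le\infty .$$
Then w.v.h.p.\ every $w$ separates at most
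$$C\big(\log n+MS_{r_w+h+1-t}/N\big)$$
of the forks. In particular, $\MD(G_n)$ is at least $M$ divided by the maximum of this quantity over $w$.
\end{lemma}

\begin{proof}
The probability that $m$ steps are made without using any of the $x$ half-edges near a centre $a$ is at most $(1-x/N)^m\le e^{-\log^2n}$. So w.v.h.p.\ $\dist(w,a)\le r_w+1+h$ for all $w$ and all centres.

The vertex $w$ lies in at most one arm. Suppose that it separates a fork whose arms do not contain it. By (\ref{avoid}), a geodesic to the nearer root enters the arm for the last time through an exit, and then has $t-1$ edges left. This exit is the target of a step in a generation at most $\dist(w,a)-t\le r_w+h+1-t$.

Each of the first $N/8$ steps has an exit as its target with conditional probability at most $CM/N$. So (\ref{conc}) gives the bound when $S_{r_w+h+1-t}\le N/8$. Otherwise it is trivial.
\end{proof}

If $\tau>3$ and $t\ge h+2$, we apply Lemma \ref{lem:grow}(i), with all breadth-first steps marked, to the generations before $r_w$. Since $m=o(N)$, it gives
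$$S_{r_w+h+1-t}\le C\log n+m(\nu-\eta)^{-(t-h-2)}.$$
This includes the case $r_w=\infty$, in which that lemma forces $S_\infty\le C\log n$. Therefore w.v.h.p.
\begin{equation}\label{lower}
\MD(G_n)\ge\frac c{\log^2n}\min\big\{M,\ x(\nu-\eta)^{t-h}\big\}.
\end{equation}

We construct forks by explorations with $o(N)$ sources and steps, in which the intended centres are the sources. An \emph{attempt} tries to grow an arm of degree $k$ from a free half-edge. It is abandoned at the first step that does not find a fresh vertex of degree $k$. Each of its steps succeeds with conditional probability at least $q_{k-1}-o(1)$. In particular, if $k=2$, $\gamma<\infty$ and $t=O(\log n)$, an attempt succeeds with conditional probability at least $\nu^{-\gamma t}n^{-o(1)}$.

Later steps may use half-edges that we want to keep free, but a given half-edge becomes a target with conditional probability $o(1)$. This has two consequences, which we use without further mention.
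\begin{itemize}
\item If we keep the first $M$ forks and discard those with a used exit, w.h.p.\ at least $M/2$ remain, by Markov's inequality.
\item By (\ref{conc}), w.v.h.p.\ only a fraction $o(1)$ of any given set of at least $\log^3n$ half-edges is used as targets. So a centre of degree at least $3x\ge\log^3n$ allows $x$ attempts and still retains $x$ free half-edges.
\end{itemize}

\begin{lemma}\label{lem:three}
Let $\tau>3$, and let $\eta>0$ be small. The following bounds hold w.h.p.
\begin{enumerate}
\item[(i)] If $\gamma<\infty$, then $\MD(G_n)\ge n^{1/(1+2\gamma)-O(\eta)}$.
\item[(ii)] If $\gamma<\infty$ and $\tau<\infty$, then $\MD(G_n)\ge n^{(1+\gamma)/(1+\tau\gamma)-O(\eta)}$.
\item[(iii)] If $\tau<\infty$, then $\MD(G_n)\ge n^{1/(\tau-1)-O(\eta)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $s=n^\eta$ and $t=\lfloor\log_\nu n/(1+2\gamma)\rfloor$. Choose $h=O(\eta\log n)$ with $s^b\nu^{-gh}\le1/4$, where $g=\gamma/2$ and $b=b(g)$. Take $\lfloor n^{1-4\eta}\rfloor$ centres of a fixed degree $k_0\ge3$ with $p_{k_0}>0$. Treat them in turn, skipping the fraction $o(1)$ that already have a paired half-edge.

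At each centre make two attempts with degree $2$ and length $t$. Then grow a third half-edge for at most $h$ generations, stopping at a collision or as soon as a generation has size at least $s$.

Each centre takes at most $Cs\log n$ steps. By (\ref{vol}), the touched volume is w.v.h.p.\ at most $Cn^{1-3\eta}\log n$ throughout. As long as this holds, the third half-edge meets a collision with conditional probability $o(1)$. By Lemma \ref{lem:harm}, it produces $s$ free half-edges with conditional probability at least $1/2$.

So each centre succeeds with conditional probability at least $\nu^{-2\gamma t}n^{-o(1)}$. W.h.p.\ we obtain $M\ge n^{1/(1+2\gamma)-5\eta}$ forks that satisfy the hypotheses of Lemma \ref{lem:load} with $x=s/2$. Now use (\ref{lower}).

\smallskip
(ii) Put $\xi=\gamma/(1+\tau\gamma)$, which is less than $1/(\tau-1)$, and $x=\lfloor n^\xi/3\rfloor$. Take $\lfloor n^{1-(\tau-1)\xi-\eta}\rfloor$ centres of degree at least $n^\xi$. Let $t$ be the largest integer with $\nu^{-\gamma t}\ge n^{\eta-\xi}$.

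At each centre make $x$ attempts with degree $2$ and length $t$. This takes $o(N)$ steps in all. W.v.h.p.\ at least two attempts succeed at every centre. So (\ref{lower}), with $h=0$, gives
$$\MD(G_n)\ge n^{-O(\eta)}\min\big\{n^{1-(\tau-1)\xi},\ n^{\xi+\xi/\gamma}\big\}.$$
Both exponents in the minimum equal $(1+\gamma)/(1+\tau\gamma)$.

\smallskip
(iii) Put $x=\lfloor n^{1/(\tau-1)-\eta}\rfloor$ and take one centre of degree at least $3x$. Make $x$ attempts with length $1$ and a fixed degree $k$ with $p_k>0$. Grouping the arms in pairs gives w.h.p.\ $M$ forks with $cx\le M\le x$.

Here $h=0$ and $t=1$, so we must bound $S_{r_w}$. If $r_w=\infty$, then $S_{r_w}<m$. Otherwise all vertices of $B(w,r_w)$ are touched before generation $r_w$ starts, that is, after fewer than $x+m$ steps. By (\ref{vol}) and $x\le\dm\le\sqrt n$, we get
$$S_{r_w}\le\Vol B(w,r_w)\le C(x+m+\dm\log n)\le Cm .$$
By Lemma \ref{lem:load}, each vertex separates at most $C\log^2n$ forks.
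\end{proof}

\noindent\textbf{Proof of the lower bound in Theorem \ref{th:fin}:} If $\gamma=\tau=\infty$, there is nothing to prove. Otherwise the largest exponent available in Lemma \ref{lem:three} is $1/(1+\theta)-O(\eta)$. Let $\eta\downarrow0$. \qed

\subsection{Proof of Theorem \ref{th:inf}}

Since $\MD(G_n)\le n$, only a lower bound is needed. Fix a small $\xi>0$ and an integer $t\ge2+2/((3-\tau)\xi)$. As $\tau-1<2$, we can take $\lfloor n^{1-6\xi}\rfloor$ centres of degree at least $n^{3\xi}$. At each of them make two attempts with length $t$ and a fixed degree $k$ with $p_k>0$. Each attempt succeeds with conditional probability at least $c$. So w.h.p.\ the hypotheses of Lemma \ref{lem:load} hold with
$$cn^{1-6\xi}\le M\le n^{1-6\xi},\qquad x=\lfloor n^{3\xi}/3\rfloor,\qquad h=0.$$
In particular $m\le Cn^{1-3\xi}\log^2n$.

Let $\mathcal H$ be the set of vertices with degree in $[n^\xi,n^{2\xi})$. By Assumption B, $|\mathcal H|=n^{1-(\tau-1)\xi+o(1)}$. Consider the preliminary steps and the first $m$ steps of the exploration from $w$. Each has its target in $\mathcal H$ with conditional probability at most $2|\mathcal H|n^{2\xi}/N$. By (\ref{conc}), w.v.h.p.\ at least half of $\mathcal H$ remains fresh during these steps. As long as this is so, each step finds a vertex of $\mathcal H$ with conditional probability at least $n^{-(\tau-2)\xi-o(1)}$.

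Hence w.v.h.p., whenever $n^{2\xi}\le S_r<m$, generations $0,\dots,r$ find at least $S_rn^{-(\tau-2)\xi-o(1)}$ vertices of $\mathcal H$. All their half-edges are paired in generations $0,\dots,r+1$, and each step pairs two half-edges. Therefore
$$S_{r+1}\ge S_rn^{(3-\tau)\xi-o(1)}\ge S_rn^{(3-\tau)\xi/2}.$$

It follows that $S_{r_w+1-t}<n^{2\xi}$. Otherwise $r_w$ would be finite, and $t-1$ applications of the last inequality would give $S_{r_w}>N$. By Lemma \ref{lem:load}, each vertex separates at most $C\log n$ forks. So $\MD(G_n)\ge cn^{1-6\xi}/\log n$ w.h.p., and $\xi$ is arbitrarily small. \qed

\subsection{Proof of Theorem \ref{th:bdd}}

Put
$$\ell_-=\log_{\delta-1}\log n,\qquad\ell_+=\log_{\Delta-1}\log n,\qquad\Theta_n=\nu_n^{\,\ell_--\ell_+},$$
so that $(\log n)^{\kappa_n}=\Theta_n\log n$.

\begin{lemma}\label{lem:bup}
W.h.p.\ $\Vol D(u,v)\ge cN/\Theta_n$ for all $u\ne v$, and all finite distances in $G_n$ are at most $(\log n)^C$.
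\end{lemma}

\begin{proof}
Explore from $\{u,v\}$ with the marking used in (\ref{SD}). Let $\ell=\lceil\ell_-\rceil+C_0$, where $C_0$ is a large integer. The first $\ell$ generations contain at most $(\log n)^C$ steps, so they contain three collisions with probability at most $(\log n)^Cn^{-3}$. Hence w.h.p.\ they contain at most two collisions, for every pair.

If generation $r$ contains $c_r$ collisions, counting spoilt half-edges gives $P_{r+1}\ge(\delta-1)(P_r-2c_r)$. Since $P_0\ge6$, we get $P_\ell\ge2(\delta-1)^\ell$. So $S_\ell\ge(\delta-1)^{C_0}\log n$, which for large $C_0$ exceeds the threshold in Lemma \ref{lem:grow}.

Next we bound $U_r$. For $r_0=\lfloor\ell_+\rfloor$ we have $U_{r_0}\le C\log n=:y_{r_0}$, deterministically. Also, $U_{r+1}$ is at most a constant plus the total offspring of generations $0,\dots,r$. So (\ref{conc}) and induction give w.v.h.p.\ $U_r\le y_r$, as long as $y_{r-1}\le N/4$, where
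$$y_{r+1}=\nu_ny_r\Big(1+C\frac{y_r}N+C\sqrt{\frac{\log n}{y_r}}\Big).$$
Let $r_*$ be the last $r$ with $y_r\le cN$, where $c$ is as in Lemma \ref{lem:grow}(ii). The sequence $y_r$ grows at least geometrically, so the factors in brackets have a bounded product up to $r_*$. Therefore
$$cN\le\nu_n^{\,r_*-\ell_+}\log n\le CN,\qquad\sum_{i\le r_*}U_i\le CN .$$
Now (\ref{SD}) and Lemma \ref{lem:grow}(ii) give
$$\Vol D(u,v)\ge S_{r_*}\ge c\,\nu_n^{\,r_*-\ell}\log n\ge cN/\Theta_n .$$

In particular, the $r_*$-neighbourhood of every pair has volume at least $cN/\Theta_n$. Take pairs of consecutive vertices along a geodesic, spaced $2r_*+2$ apart. Their $r_*$-neighbourhoods are disjoint, so the geodesic has length at most $Cr_*\Theta_n$.
\end{proof}

Lemma \ref{lem:load} is too crude to give the matching lower bound. We use instead a union bound over all candidate resolving sets.

\begin{lemma}\label{lem:blow}
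For a sufficiently small constant $c_2>0$, w.h.p.\ $\MD(G_n)>k_n:=c_2\Theta_n\log n$.
\end{lemma}

\begin{proof}
\emph{Step 1: gadgets.} For a small $c_0>0$ put
$$t_-=\lfloor\log_{\delta-1}(c_0\log n)\rfloor,\qquad t_+=\lfloor\log_{\Delta-1}(c_0\log n)\rfloor,\qquad h=t_--t_+-1 .$$
Then $h\to\infty$, and $\nu_n^h$ is of order $\Theta_n$. A \emph{gadget} consists of a centre of degree $\Delta$ and $\Delta$ disjoint arms at it. Two of the arms form a fork of degree $\delta$ and length $t_-$, and we write $X$ for their exits. The other $\Delta-2$ arms have degree $\Delta$ and length $t_+$, and we write $A$ for their exits. We have
$$|X|\le2c_0\log n,\qquad|A|\ge c\log n,$$
and the arms contain at most $(\Delta+2)c_0\log n$ vertices in total.

Try to grow a gadget at each of $\lfloor n^{1/3}\rfloor$ centres. This takes $O(n^{1/3}\log n)$ steps, so w.h.p.\ there is no collision. Choose $c_0$ so small that each trial succeeds with conditional probability at least $n^{-1/20}$, and that $2^{-|X|}\ge n^{-1/40}$. W.h.p.\ we obtain $M_0=\lfloor n^{1/4}\rfloor$ disjoint gadgets with free exits. We condition on this preliminary exploration.

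Exploring a ball of radius $2t_-+1$ around a centre takes at most $(\log n)^C$ steps. Each is a collision with conditional probability at most $n^{-2/3}(\log n)^C$. So w.h.p.\ the ball of radius $2t_-$ around each of the $M_0$ centres induces a tree. On this event, a geodesic between two vertices of a gadget stays in the gadget.

\smallskip
\emph{Step 2: passing to a random subfamily.} Independently of the remaining pairing, choose a uniform family $I$ of $M_1=\lfloor n^{1/10}\rfloor$ gadgets. Let $Q$ be the set of their exits, and let $G_I$ be obtained by deleting their vertices. For $w\in G_I$ and $E\subset Q$, let $\dist_I(w,E)$ be the distance in $G_I$ from $w$ to the vertices that carry partners of half-edges in $E$. Say that a set $R$ of vertices of $G_I$ \emph{catches} gadget $i\in I$ if, for some $w\in R$,
$$\dist_I(w,X_i)<\infty\quad\text{and}\quad\dist_I(w,X_i)\le\dist_I(w,A_i)-h .$$
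We claim that
\begin{equation}\label{reduce}
P(\MD(G_n)\le k_n)\le P(\text{some $R$ with $|R|\le k_n$ catches all }i\in I)+o(1).
\end{equation}

Suppose that $G_n$ has a resolving set $R$ of size at most $k_n$, and choose one as a function of $G_n$. For each gadget $i$ disjoint from $R$, choose $w_i\in R$ that separates its fork, and a geodesic $\pi_i$ from $w_i$ to the nearer root $u_i$. By Lemma \ref{lem:bup}, w.h.p.\ each $\pi_i$ meets at most $(\log n)^C$ gadgets.

These choices do not depend on $I$. So, except with conditional probability at most
$$k_nM_1/M_0+(\log n)^CM_1^2/M_0=o(1),$$
no gadget of $I$ meets $R$, and no $\pi_i$ with $i\in I$ meets another gadget of $I$. Let $a_i$ be the centre of gadget $i\in I$. By Step 1, the path $\pi_i$ stays in gadget $i$ once it has entered it. By (\ref{avoid}) it enters through $X_i$, and
$$\dist_I(w_i,X_i)+t_-\le\dist(w_i,u_i)\le\dist(w_i,a_i)\le\dist_I(w_i,A_i)+1+t_+ .$$
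This proves (\ref{reduce}). From now on we fix $I$.

\smallskip
\emph{Step 3: distances to the exits.} Since $|Q|^2=o(N)$, w.h.p.\ no two elements of $Q$ are paired with each other. Let $Q^*$ be the set of their partners. For $w\in G_I$, let $f_w(r)$ be the fraction of $Q^*$ whose vertices are within distance $r$ of $w$ in $G_I$, and let $f_w(\infty)=\lim_rf_w(r)$. We claim that for some $c_1>0$, w.h.p., for all $w$, $r$ and $j\ge0$,
\begin{equation}\label{profile}
f_w(r)\le c_1\quad\Longrightarrow\quad f_w(r-j)\le C\nu_n^{-j}f_w(r)+Cn^{-1/10}.
\end{equation}

Explore $G_I$ breadth-first from $w$, never continuing into a gadget of $I$, and mark all these steps. Rule (M) holds. Moreover $|Q|f_w(r)$ is the number of targets in $Q$ among the first $S_r$ steps. By (\ref{conc}), w.v.h.p., for every $k\le N/20$ the number of targets in $Q$ among the first $k$ steps lies between
$$\frac{k|Q|}{4N}-C\log n\quad\text{and}\quad\frac{4k|Q|}N+C\log n .$$
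Here the upper bound ensures that at least half of $Q$ is still free, which gives the lower bound.

If $c_1$ is small, $f_w(r)\le c_1$ therefore implies $S_r\le5c_1N$. We have $U_i=S_i+O(n^{1/3}\log n)$. If $S_{r-j}\ge C\log n$, then Lemma \ref{lem:grow}(i) shows that $S_i$ grows geometrically for $r-j\le i\le r$, so that $\sum_{r-j<i\le r}U_i\le CN$. By Lemma \ref{lem:grow}(ii), in all cases
$$S_{r-j}\le C\nu_n^{-j}S_r+C\log n .$$
Since $|Q|\ge cn^{1/10}\log n$, this proves (\ref{profile}).

\smallskip
\emph{Step 4: the union bound.} Condition on $G_I$ and $Q^*$, and assume (\ref{profile}). The pairing of $Q$ with $Q^*$ is then a uniform bijection. Fix $R$ with $|R|\le k_n$. Reveal the bijection for the first $M_2=\lfloor n^{1/20}\rfloor$ gadgets of $I$ in turn, first on $A_i$ and then on $X_i$. At all times the used fraction of $Q^*$ is at most $\epsilon=M_2/M_1$. The probabilities below are conditional on the gadgets revealed before gadget $i$.

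For $w\in R$ put $Y_w=f_w(\dist_I(w,A_i)-1)$. If $Y_w>y$, then the partners of $A_i$ avoid the smallest ball around $w$ that contains more than a fraction $y$ of $Q^*$. So
$$P(Y_w>y)\le(1-y+\epsilon)^{|A|},\qquad\epsilon\le y\le1 .$$
Hence $EY_w\le\epsilon+1/|A|\le C/\log n$ and $P(Y_w>c_1)\le n^{-c}$. By (\ref{profile}) with $j=h-1$,
$$E\sum_{w\in R}f_w\big(\dist_I(w,A_i)-h\big)\le k_n\Big(\frac{C\nu_n^{-h}}{\log n}+Cn^{-c}\Big)\le\frac18,$$
provided that $c_2$ is small enough.

So with probability at least $1/2$ the sum is at most $1/4$. In that case $R$ can catch gadget $i$ only if a partner of $X_i$ falls in a certain set of at most $|Q^*|/4$ half-edges, which is already determined. All these partners avoid it with probability at least $2^{-|X|}\ge n^{-1/40}$. Therefore $R$ catches all $M_2$ gadgets with probability at most
$$\big(1-\tfrac12n^{-1/40}\big)^{M_2}\le\exp(-cn^{1/40}).$$
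There are at most $(n+1)^{k_n}\le\exp((\log n)^C)$ choices of $R$. So the right-hand side of (\ref{reduce}) tends to zero.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th:bdd}:} Lemmas \ref{lem:rand} and \ref{lem:bup} give $\MD(G_n)\le C\Theta_n\log n$ w.h.p., and Lemma \ref{lem:blow} gives the matching lower bound. \qed

\end{document}
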